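# A maximum-principle proof of existence and uniqueness for the free boundary problem with current reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carinci, De Masi, Giardinà and Presutti proved that the heat equation on $[0,X_t]$, with mass injected at $0$ and removed at the same rate at the free edge $X_t$, has a unique global relaxed solution. We give a short proof of their theorem in full, with no barriers, compactness argument, probability or obstacle-problem theory. One application of the maximum principle gives convergence, uniqueness and order preservation, with an error bound that is linear in the relaxation parameter and uniform in time.

## 1. The theorem

Fix $j>0$ and write $u(t)=u(\cdot,t)$. An *edge* is a continuous function $X:[0,T]\to(0,\infty)$. A *solution with edge $X$* is a function $u\ge0$ on $\mathbb R_+\times[0,T]$ that is continuous for $t>0$, converges weakly to $u(0)\in L^1$ as $t\downarrow0$, and for $t>0$ satisfies classically

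$$
u_t=\tfrac12u_{rr}\quad(0<r<X_t),\qquad u_r(0,t)=-2j,\qquad u=0\quad(r\ge X_t). \tag{1}
$$

Its mass is $m(t)=\int_0^\infty u(t)$. The free boundary problem asks for an edge that keeps $m$ constant.

Let $\rho_0\ge0$ be integrable, with $M=\int\rho_0>0$. Following [1, §3.1], a solution $u$ is *$\varepsilon$-relaxed* if its edge is piecewise $C^1$ and

$$
\|u(0)-\rho_0\|_1\le\varepsilon,\qquad |m(t)-m(0)|\le\varepsilon\quad(0\le t\le T).
$$

An *optimal sequence* is a sequence of $\varepsilon_k$-relaxed solutions with $\varepsilon_k\to0$. A *relaxed solution* is a weak limit of an optimal sequence.

Call $\rho_0$ *classical* if, for some $X_0>0$, it is $C^1$ on $[0,X_0]$, vanishes on $[X_0,\infty)$, and satisfies $\rho_0'(0)=\rho_0'(X_0-)=-2j$. This includes the classical data of [1].

**Theorem 1.** *For every $T>0$ there is a unique relaxed solution on $[0,T]$ with datum $\rho_0$. More precisely:*

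- **(a)** *Optimal sequences exist.*
- **(b)** *Every optimal sequence converges, in $L^1$ at each time, to a limit $\rho$. Every $\varepsilon$-relaxed solution $u$ satisfies*
$$
\Big|\int_0^r\big(u(t)-\rho(t)\big)\Big|\le2\varepsilon\qquad(r\ge0,\ 0\le t\le T). \tag{2}
$$
- **(c)** *The limit depends neither on the sequence nor on $T$.*
- **(d)** *$\rho(t)\in L^1$ and $\int\rho(t)=M$ for all $t$.*
- **(e)** *For two data, $\|(\rho(t)-\rho^*(t))^+\|_1\le\|(\rho_0-\rho_0^*)^+\|_1$. In particular, $\rho_0\le\rho_0^*$ implies $\rho\le\rho^*$.*
- **(f)** *$\rho(t)\to\rho_0$ weakly as $t\downarrow0$.*
- **(g)** *$\rho$ is jointly continuous for $t>0$. If $\rho_0$ is continuous with compact support, then $\rho(t)\to\rho_0$ uniformly, so $\rho$ is jointly continuous for $t\ge0$.*
- **(h)** *If $\rho_0$ is classical, then on some interval $[0,t_0]$ the function $\rho$ solves the classical free boundary problem: it satisfies (1) and $\rho_r(X_t-,t)=-2j$ for an edge $X\in C^1(0,t_0]$. If also $\rho_0\in C^2[0,X_0]$, then $X\in C^1[0,t_0]$.*

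### Previous work

This is the main theorem of Carinci, De Masi, Giardinà and Presutti [1, §3.4], with the same lettering. An earlier version is in [2]. In [1] the datum is also assumed bounded, the convergence in (b) is weak, and (e) is stated as order preservation.

The proof in [1] occupies Chapters 4–10. It builds time-discrete upper and lower barriers, proves that they have a common limit, and traps the $\varepsilon$-relaxed solutions between them by coupling Brownian motions. Part (h) is deduced from the Fasano–Primicerio theory of the Stefan problem [8]. I know of no other proof of the theorem.

Other notions of solution have been studied for closely related problems.

- Atar [3] proves uniqueness for a general weak formulation, again by barriers.
- Berestycki, Brunet and Penington [4] solve the $N$-BBM free boundary problem by Fisher–KPP approximation.
- Berestycki, Brunet, Nolen and Penington [5] solve the Brownian bees problem through an obstacle problem for the cumulative mass. Their uniqueness proof combines comparison with time-discrete barriers.
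- Cheng, Chen, Chadam and Saunders [6, 7] had earlier treated the inverse first-passage problem through viscosity solutions of such an obstacle problem.

### What is new

The contribution is the proof, which makes three replacements.

| Task | In [1] | Here |
|---|---|---|
| Convergence, uniqueness, order | Barriers, transport inequalities, Brownian coupling | One maximum principle comparing two approximate solutions directly (§3) |
| Optimal sequences | Shooting in the edge velocity, with hitting-time estimates | Move the edge out, then in, and stop when the mass is right (§4) |
| Continuity | Equicontinuity of the barriers and Arzelà–Ascoli | One geometric series (§5) |

The bound (2) is a by-product. The corresponding estimate in [1, Ch. 10] gives order $\varepsilon+\sqrt{t\varepsilon}$ after optimizing the time step.

The idea of integrating the density comes from [5, 6, 7], and the case $n=1$ of Lemma 2 is a version of the familiar sup-norm stability of obstacle problems. Maximum principles in several space points are also a known device; see [12].

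Section 6 proves (h) by Friedman's integral-equation method [9, Ch. 8]; see [10] for local existence in a related model. A reader content to quote local classical existence, as [1] does, needs only the last paragraph of that section. The barrier theorem and the hydrodynamic limit in [1] are separate results, which we neither use nor reprove.

## 2. Linear preliminaries

"Caloric" means solving $u_t=\frac12u_{rr}$. We use the weak maximum principle, the smoothness of distributional caloric functions, and one classical linear existence theorem [11]:

> If $X$ is a piecewise linear edge, every continuous function on the parabolic boundary of $\{|r|<X_t,\ 0<t\le T\}$ has a unique continuous extension that is caloric inside.

Let $g_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$ and

$$
P_tf(r)=\int_0^\infty\big[g_t(r-y)+g_t(r+y)\big]f(y)\,dy,\qquad J_t(r)=2j\int_0^tg_s(r)\,ds .
$$

The semigroup $P_t$ preserves positivity and mass, and

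$$
\|P_tf\|_\infty\le t^{-1/2}\|f\|_1,\qquad \int_0^\infty J_t=jt .
$$

The function $P_tf+J_t$ is caloric on the whole half-line and has slope $-2j$ at $0$.

**Domination.** Every solution satisfies

$$
u(t+h)\le P_hu(t)+J_h. \tag{3}
$$

Indeed, fix $t>0$. The right side minus the left has zero slope at $r=0$, so its even extension is caloric in $|r|<X_{t+h}$. It vanishes at $h=0$ and is nonnegative on the edge, so the maximum principle applies. The case $t=0$ follows by letting $t\downarrow0$. Integrating (3) shows that $m(t)-jt$ is nonincreasing.

**Solvability.** Let $X$ be a piecewise linear edge, and let $f\ge0$ be continuous and zero on $[X_0,\infty)$. Then there is a unique continuous solution with edge $X$ and $u(0)=f$.

To see this, let $U$ be the caloric function in $|r|<X_t$ equal to $f(|r|)+2j|r|$ at $t=0$ and to $2j|r|$ on the sides. It is even, so $u=U-2jr$, extended by zero, satisfies (1). Since $u_r(0,t)<0$, the minimum of $u$ cannot lie at $r=0$ with $t>0$. Hence $u\ge0$ by the minimum principle.

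## 3. The comparison lemma

For a solution $u$, put $H_u(r,t)=\int_0^ru(t)$. This function is bounded and continuous on $\mathbb R_+\times[0,T]$. (At $t=0$, weak convergence to a measure without atoms gives uniform convergence of distribution functions.) Integrating (1) gives

$$
\partial_tH_u=\tfrac12\partial_r^2H_u+j\qquad(0<r<X_t,\ t>0). \tag{4}
$$

**Lemma 2.** *Let $u,\tilde u$ be solutions on $[0,T]$ with arbitrary edges $X,\tilde X$. Put*

$$
w=u-\tilde u,\qquad D=H_u-H_{\tilde u},\qquad K_\pm=\|w(0)^\pm\|_1,\qquad \omega=\sup_{t\le T}\Big|\int w(t)-\int w(0)\Big| .
$$

*For $0\le x_1\le\dots\le x_n$ and $t\le T$, the alternating sum*

$$
S_n=D(x_n,t)-D(x_{n-1},t)+\dots\pm D(x_1,t)
$$

*satisfies $-K_--n\omega\le S_n\le K_++n\omega$.*

Note that $S_n$ is the integral of $w(t)$ over $[x_{n-1},x_n]\cup[x_{n-3},x_{n-2}]\cup\cdots$, where $x_0=0$.

*Proof.* We prove both bounds by induction on $n$, starting from $S_0=0$. Exchanging $u$ and $\tilde u$ exchanges the bounds, so at each step it suffices to prove the upper one.

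For $\eta>0$, the function

$$
\Psi(x_1,\dots,x_n,t)=S_n-\eta\,(t+x_n)
$$

attains its maximum. We show that $S_n\le K_++n\omega$ at a maximum point. It then follows that $\Psi\le K_++n\omega$ everywhere, and we let $\eta\downarrow0$.

If $t=0$, then $S_n\le K_+$. If $x_1=0$ or two of the points coincide, then $S_n$ is a shorter alternating sum and the induction hypothesis applies.

Otherwise $\partial_{x_n}\Psi=0$, that is, $w(x_n,t)=\eta$. Thus $u(x_n,t)>0$, and so $x_n<X_t$. If also $x_n<\tilde X_t$, then (4) holds for both solutions at every $x_i$, whence

$$
\partial_t\Psi-\tfrac12\sum_i\partial_{x_i}^2\Psi=-\eta<0 .
$$

This is impossible at a maximum with $t>0$. Therefore $x_n\ge\tilde X_t$, and $w(t)=u(t)\ge0$ on $[x_n,\infty)$. It follows that

$$
D(x_n,t)\le\int w(t)\le K_+-K_-+\omega .
$$

The lower bound for $S_{n-1}$ now gives

$$
S_n=D(x_n,t)-S_{n-1}\le (K_+-K_-+\omega)+K_-+(n-1)\omega=K_++n\omega .\qquad\blacksquare
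$$

## 4. Optimal sequences exist: proof of (a)

Given $\varepsilon>0$, put $\delta=\varepsilon/(2j)$. Choose a continuous $f\ge0$, vanishing on some $[X_0,\infty)$, with $\int f=M$ and $\|f-\rho_0\|_1\le\varepsilon$. Let $F(t)=P_tf+J_t$. We construct a piecewise linear edge, and $u$ denotes the corresponding solution with $u(0)=f$.

*Move the edge out.* On $[0,\delta]$ take $X_t=X_0+Vt$ with $V>0$. The maximum principle, applied as in (3), gives

$$
F-u\le\beta(V):=\sup_{t\le\delta}F(X_0+Vt,t)\qquad(0\le r\le X_t).
$$

As $t\downarrow0$, $F(t)\to f=0$ uniformly on $[X_0,\infty)$. As $r\to\infty$, $F(r,t)\to0$ uniformly in $t\le\delta$. Hence $\beta(V)\to0$ as $V\to\infty$, and Fatou's lemma gives

$$
\liminf_{V\to\infty}m(\delta)\ge\int F(\delta)=M+j\delta .
$$

Fix $V$ with $m(\delta)>M$.

*Move the edge in.* On $[\delta,2\delta]$ move the edge linearly to a value $X_{2\delta}>0$ so small that $X_{2\delta}\|F(2\delta)\|_\infty<M$. By (3), $m(2\delta)<M$.

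*Stop.* Since $m$ is continuous, $m(\tau)=M$ for some $\tau\in(\delta,2\delta)$. Since $m(t)-jt$ is nonincreasing,

$$
M-j(\tau-t)\le m(t)\le M+jt\qquad(0\le t\le\tau).
$$

Thus $|m-M|\le2j\delta=\varepsilon$ on $[0,\tau]$.

Now $u(\tau)$ is continuous and nonnegative, has mass $M$, and vanishes on $[X_\tau,\infty)$. We can therefore restart the construction at time $\tau$. Each cycle lasts at least $\delta$, so finitely many cycles cover $[0,T]$. By uniqueness in §2, the pieces form the solution for the concatenated edge. This solution is $\varepsilon$-relaxed. $\blacksquare$

## 5. Proof of (b)–(g)

**The limit.** Suppose $u$ is $\varepsilon$-relaxed and $\tilde u$ is $\tilde\varepsilon$-relaxed, both for the datum $\rho_0$. Then $K_\pm$ and $\omega$ are at most $\varepsilon+\tilde\varepsilon$, so Lemma 2 with $n=1$ gives

$$
|H_u-H_{\tilde u}|\le2(\varepsilon+\tilde\varepsilon)\quad\text{on }\mathbb R_+\times[0,T].
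$$

By (a) and the Cauchy criterion, there is a single continuous function $H$ with

$$
|H_u-H|\le2\varepsilon\quad\text{for every $\varepsilon$-relaxed }u. \tag{5}
$$

Restricting solutions to shorter time intervals shows that $H$ does not depend on $T$.

Because (5) is uniform in $r$, $H(\cdot,t)$ is the distribution function of a measure $\mu_t$ of mass $M$, and $\mu_0=\rho_0\,dr$. Every optimal sequence $(u^k)$ satisfies $u^k(t)\to\mu_t$ weakly. Since $H$ is continuous, $\mu_t\to\mu_0$ weakly as $t\downarrow0$.

For $h>0$ we have $P_hu^k(t)\to P_h\mu_t$ pointwise. The masses also converge, so the convergence holds in $L^1$ by Scheffé's lemma. Thus (3) passes to the limit. It shows that $\mu_t$ has a density $\rho(t)$ and that

$$
\rho(t)\le P_h\rho(t-h)+J_h\qquad(0<h\le t). \tag{6}
$$

This proves existence and uniqueness of the relaxed solution, together with (2), (c), (d), (f), and weak convergence in (b).

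**Strong convergence in (b).** By (3),

$$
u^k(t)-\rho(t)\le P_h\big[u^k(t-h)-\rho(t-h)\big]+\big[P_h\rho(t-h)+J_h-\rho(t)\big].
$$

The first term tends to $0$ in $L^1$. The second is nonnegative by (6) and has mass $jh$. As $h$ is arbitrary, $\|(u^k(t)-\rho(t))^+\|_1\to0$. Since the masses converge, $u^k(t)\to\rho(t)$ in $L^1$.

**Proof of (e).** Apply Lemma 2 to optimal sequences for $\rho_0$ and $\rho_0^*$, keeping $n$ and the points $x_i$ fixed. Along these sequences $\omega\to0$, so

$$
\int_A\big(\rho(t)-\rho^*(t)\big)\le\|(\rho_0-\rho_0^*)^+\|_1
$$

for every finite union $A$ of bounded intervals. The supremum of the left side over such $A$ is $\|(\rho(t)-\rho^*(t))^+\|_1$.

**Proof of (g).** The function $\rho(t)-P_h\rho(t-h)$ has integral zero and is at most $J_h$ by (6). Hence

$$
\|\rho(t)-P_h\rho(t-h)\|_1\le2jh. \tag{7}
$$

Fix $t>0$ and consider the continuous functions $f_h=P_h\rho(t-h)$. By (7),

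$$
\|f_{h/2}-f_h\|_\infty
=\big\|P_{h/2}\big[\rho(t-\tfrac h2)-P_{h/2}\rho(t-h)\big]\big\|_\infty
\le(h/2)^{-1/2}jh=j\sqrt{2h}.
$$

So $f_h,f_{h/2},f_{h/4},\dots$ converges uniformly, and by (7) its limit is a continuous version of $\rho(t)$. We use this version. Summing the geometric series gives

$$
\|\rho(t)-P_{t-s}\rho(s)\|_\infty\le5j\sqrt{t-s}\qquad(0\le s<t). \tag{8}
$$

For fixed $s$, the function $P_{t-s}\rho(s)(r)$ is jointly continuous in $t>s$ and $r\ge0$. By (8), the oscillation of $\rho$ at a point $(r,t)$ with $t>s$ is therefore at most $10j\sqrt{t-s}$. Letting $s\uparrow t$ proves joint continuity for $t>0$.

If $\rho_0$ is continuous with compact support, then $P_t\rho_0\to\rho_0$ uniformly, and (8) with $s=0$ completes the proof. $\blacksquare$

## 6. Classical data: proof of (h)

We construct a local classical solution and then identify it with $\rho$.

**Reduction to an equation for the velocity.** Since $\rho_0$ is classical, the even function

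$$
z_0(r)=\rho_0(|r|)-2j(X_0-|r|)^+
$$

belongs to $C_c^1(\mathbb R)$.

Write $\|q\|_t=\sup_{0<s\le t}\sqrt s\,|q(s)|$. Let $B$ be the set of $q\in C(0,t_0]$ such that $\|q\|_{t_0}\le b:=1/(16\pi)$ and $\|q\|_t\to0$ as $t\downarrow0$. It is complete for $\|\cdot\|_{t_0}$. For $q\in B$ put $X_t=X_0+\int_0^tq$. Then

$$
|X_t-X_s|\le2\|q\|_t\,(t-s)/\sqrt t\qquad(0\le s\le t). \tag{9}
$$

We take $t_0\le X_0^2$, so that $X_t\ge X_0/2$. With convolutions taken on $\mathbb R$, define

$$
z(t)=g_t*z_0-2j\int_0^tq(s)\,g_{t-s}*\mathbf 1_{[-X_s,X_s]}\,ds,\qquad u=z+2j(X_t-r)^+\quad(r\ge0).
$$

By Duhamel's formula, $z_t-\frac12z_{rr}=-2jq\mathbf 1_{|r|<X_t}$. Thus $u$ is caloric for $0<r<X_t$. Also $u(0)=\rho_0$, and

$$
\int_0^\infty u(t)=\int_0^\infty z_0-2j\int_0^tq(s)X_s\,ds+jX_t^2=M. \tag{10}
$$

We want $z$ to vanish beyond the edge. Its derivative

$$
v=z_r=g_t*z_0'+2j\int_0^tq(s)\big[g_{t-s}(r-X_s)-g_{t-s}(r+X_s)\big]ds
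$$

is odd and continuous on $\mathbb R\times[0,t_0]$. Continuity at $t=0$ holds because the integral is $O(\|q\|_t)$. Moreover, $v$ is caloric for $r>X_t$ and tends to $0$ as $r\to\infty$, uniformly in $t$.

The jump relation for heat potentials gives $v_r(X_t+,t)=2j(\Gamma q-q)(t)$, where

$$
\Gamma q(t)=\frac{(g_t'*z_0')(X_t)}{2j}+\int_0^tq(s)g_{t-s}'(X_t-X_s)\,ds-\int_0^tq(s)g_{t-s}'(X_t+X_s)\,ds. \tag{11}
$$

To check this relation, put $y=r-X_t>0$ and $h=t-s$. Since $|g_h''|\le h^{-3/2}$, (9) bounds $|g_h'(r-X_s)-g_h'(y)|$ by $2b/\sqrt{th}$, so dominated convergence applies to this difference as $y\downarrow0$. The remaining term $\int_0^tq(t-h)g_h'(y)\,dh$ tends to $-q(t)$, because $-g_h'(y)\,dh$ is an approximate identity at $h=0$.

**Solving $q=\Gamma q$.** Let $q,\tilde q\in B$ and $d=\|q-\tilde q\|_t$. Estimate (9) also holds for $X-\tilde X$, with $d$ in place of $\|q\|_t$. We bound the contribution of each term of (11) to $\sqrt t\,|\Gamma q(t)-\Gamma\tilde q(t)|$.

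1. Since $z_0'$ is bounded and uniformly continuous, and $g_t',g_t''$ have integral zero,
$$
\theta(t):=\sqrt t\,\|g_t'*z_0'\|_\infty+t\,\|g_t''*z_0'\|_\infty\to0\qquad(t\downarrow0).
$$
The first term contributes at most $\theta(t)d/j$. Also $\sqrt t\,|\Gamma0(t)|\le\theta(t)/(2j)$.

2. In the second term, each kernel is bounded by $2b/\sqrt{t(t-s)}$, and the two kernels differ by at most $2d/\sqrt{t(t-s)}$. As $\int_0^t ds/\sqrt{s(t-s)}=\pi$, this term contributes at most $4\pi bd=d/4$.

3. In the third term the argument is at least $X_0$, where $g_h'$ and $g_h''$ are bounded uniformly in $h$. This term contributes at most $Ctd$, with $C=C(X_0)$.

The function $\Gamma q$ is continuous on $(0,t_0]$, by dominated convergence after the substitution $s=t\sigma$. For small $t_0$ we have therefore shown

$$
\|\Gamma q-\Gamma\tilde q\|_t\le\tfrac12\|q-\tilde q\|_t,\qquad \|\Gamma0\|_{t_0}\le b/2,\qquad \lim_{t\downarrow0}\|\Gamma0\|_t=0 .
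$$

So $\Gamma$ is a contraction of $B$. Its fixed point $q$ gives an edge $X\in C^1(0,t_0]$, and $\|q\|_t\le2\|\Gamma0\|_t$.

If $\rho_0\in C^2[0,X_0]$, then $\Gamma0=(g_t*z_0'')(X_0)/(2j)$ is bounded, and hence so is $q$. The integrals in (11) are then $O(\sqrt t)$, and $X_t-X_0=O(t)$. It follows that $q(t)\to\rho_0''(X_0-)/(4j)$ as $t\downarrow0$, so $X\in C^1[0,t_0]$.

**The boundary conditions.** For the fixed point, $v_r(X_t+,t)=0$. Let $\eta>0$. If $\pm v-\eta e^{t-r}$ were positive somewhere in $\{r\ge X_t\}$, it would attain a positive maximum there. The maximum cannot lie at $t=0$, where $v=0$. It cannot lie on the edge, where the right derivative in $r$ is positive. It cannot lie anywhere else, because $\partial_t-\frac12\partial_r^2$ applied to this function is negative.

Hence $v=0$ for $r\ge X_t$. Since $z$ vanishes at infinity, $u=z=0$ there too. Inside, $u_r=v-2j$, which equals $-2j$ at both $r=0$ and $r=X_t$. As in §2, the minimum principle gives $u\ge0$. Thus $u$ solves the classical free boundary problem.

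**Identification.** The classical solution $u$ has datum $\rho_0$ and, by (10), constant mass. Lemma 2 with $n=1$, applied to $u$ and an optimal sequence, gives $H_u=H$. Therefore $u=\rho$ on $[0,t_0]$. This proves (h) and completes the proof of Theorem 1. $\blacksquare$

## References

1. G. Carinci, A. De Masi, C. Giardinà, E. Presutti, *Free Boundary Problems in PDEs and Particle Systems*, SpringerBriefs in Mathematical Physics, Springer, 2016. arXiv:1607.08124.
2. G. Carinci, A. De Masi, C. Giardinà, E. Presutti, *Global solutions of a free boundary problem via mass transport inequalities*, arXiv:1402.5529.
3. R. Atar, *A weak formulation of free boundary problems and its application to hydrodynamic limits of particle systems with selection*, Ann. Probab. 53 (2025), 1825–1856.
4. J. Berestycki, É. Brunet, S. Penington, *Global existence for a free boundary problem of Fisher–KPP type*, Nonlinearity 32 (2019). arXiv:1805.03702.
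5. J. Berestycki, É. Brunet, J. Nolen, S. Penington, *A free boundary problem arising from branching Brownian motion with selection*, Trans. Amer. Math. Soc. 374 (2021). arXiv:2005.09384.
6. L. Cheng, X. Chen, J. Chadam, D. Saunders, *Analysis of an inverse first passage problem from risk management*, SIAM J. Math. Anal. 38 (2006), 845–873.
7. X. Chen, L. Cheng, J. Chadam, D. Saunders, *Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions*, Ann. Appl. Probab. 21 (2011), 1663–1693.
8. A. Fasano, M. Primicerio, *General free-boundary problems for the heat equation, I*, J. Math. Anal. Appl. 57 (1977), 694–723.
9. A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
10. J. Lee, *A free boundary problem in biological selection models*, arXiv:1707.01232.
11. I. Petrowsky, *Zur ersten Randwertaufgabe der Wärmeleitungsgleichung*, Compositio Math. 1 (1935), 383–419.
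12. B. Andrews, *Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations*, Surveys in Differential Geometry 19, International Press, 2015.
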